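\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{AIuse}{AI Usage Statement}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathcal{H}}
\newcommand\CS{\mathcal{S}}
\newcommand\dd{\mathrm{d}}
\newcommand\ld{\lambda}
\newcommand\Ob{\overline{\Omega}}
\newcommand\one{\mathbf{1}}
\newcommand\cur[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Minimal Graphs and the\\ Unoriented Plateau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F:\Omega\subset\R^n\to\R^m$ solve the minimal surface system, and let
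$\ld_i$ be the singular values of $\dd F$. We prove that if
\[
 \CS:=\sum_i\frac{\ld_i^2}{1+\ld_i^2}\leq1,
\]
then the graph of $F$ has least area among all spanning surfaces, orientable or
not. It minimizes mass modulo $p$ for every $p$, it minimizes size, and it solves
the Plateau problems of Almgren and of Reifenberg among rectifiable sets.
Competitors lie in $\Ob\times\R^m$, or anywhere if $\Omega$ is convex.

The minimizer is unique when $F$ is $C^1$ and $\CS<1$ up to the boundary. The
constant $1$ cannot be increased. For maps of rank two the hypothesis is the
area-non-increasing condition, and no weaker bound on the two singular values
suffices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An oriented submanifold calibrated in the sense of Harvey and Lawson \cite{HL}
minimizes area among oriented competitors. The proof is Stokes' theorem, and it
gives no information about competitors that are non-orientable or have triple
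junctions. Such competitors can do better. Any two complex lines in $\C^2$ are
calibrated by the K\"ahler form, but Morgan \cite{Morgan82} showed that their union
minimizes area modulo $2$ only if they are orthogonal.

The difficulty does not arise for a minimal graph of codimension one. A spanning
surface of any kind separates the cylinder over the domain, and the classical
calibration \cite[5.4.18]{Federer} applies to the boundary of the region below it.
In higher codimension a spanning surface separates nothing. There, minimal graphs
may even be unstable \cite{LO}, so some hypothesis on the map is needed.

For oriented competitors such hypotheses were found recently. Tsai and Wang
\cite{TW} attached a closed form to every minimal graph, and showed that it is a
calibration when the $2$-dilation is small in terms of the rank. Chen and Lien
\cite{CL} proved that this form has comass one exactly when
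\begin{equation}\label{eq:S}
 \CS:=\sum_i\frac{\ld_i^2}{1+\ld_i^2}\leq1,
\end{equation}
where the $\ld_i$ are the singular values of the differential. The known methods
for unoriented competitors use projections and slicings adapted to the surface at
hand. They treat unions of planes \cite{Morgan82}, cones
\cite{Lawlor91,Lawlor98,GP}, and sufficiently small pieces of minimal surfaces
\cite{LM96}. This leaves the question of which minimal graphs of higher
codimension solve the \emph{unoriented} Plateau problem. We show that
\eqref{eq:S} is a sufficient condition, and that its constant is optimal.

Throughout, $n\geq2$, $\Omega\subset\R^n$ is a bounded Lipschitz domain, and
$F:\Ob\to\R^m$ is Lipschitz. Let $\Gamma$ be the graph of $F$ and $\gamma$ the
graph of $F|_{\partial\Omega}$. Put
\[
 g=I+(\dd F)^T\dd F,\qquad v=\sqrt{\det g}.
\]
We call $F$ a \emph{solution} if, in the sense of distributions in $\Omega$,
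\begin{equation}\label{eq:MSS}
 \dv\bigl(v\,g^{-1}\nabla F^\alpha\bigr)=0,\qquad \alpha=1,\ldots,m.
\end{equation}

Let $K\subset\R^{n+m}$ be an $\HH^n$-measurable, countably $n$-rectifiable set with
$\HH^n(K)<\infty$. We say that $K$ \emph{spans} $\gamma$ if at least one of the
following holds.
\begin{itemize}
\item[(a)] There are $p\in\{0,2,3,\ldots\}$, an integer $k\not\equiv0\pmod p$, and a
compactly supported rectifiable current $T$ carried by $K$, such that
$\partial T\equiv k\,\partial\cur{\Gamma}\pmod p$. For $p=0$, congruence means equality.
\item[(b)] $K\supset\phi(\Gamma)$ for a Lipschitz map $\phi:\Gamma\to\R^{n+m}$ that is
the identity on $\gamma$.
\item[(c)] $K$ is compact and contains $\gamma$, and for some abelian group $G$ and
some nonzero $e\in G$, the class $e[\gamma]$ vanishes in the \v{C}ech homology group
$\check H_{n-1}(K;G)$.
\end{itemize}
Condition (a) covers chains modulo $p$ \cite[4.2.26]{Federer} and the size problem
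\cite{Morgan89}. Conditions (b) and (c) are the formulations of Almgren
\cite{Almgren} and Reifenberg \cite{Reifenberg}. Denote by $N_K(x)$ the number of
points of $K$ in $\{x\}\times\R^m$.

\begin{thm}\label{thm:main}
Let $F$ be a solution with $\CS\leq1$ almost everywhere. If
$K\subset\Ob\times\R^m$ spans $\gamma$, then $N_K\geq1$ almost everywhere in
$\Omega$, and
\begin{equation}\label{eq:main}
 \HH^n(K)\geq\HH^n(\Gamma)+\int_\Omega v\,(1-\CS)\,(N_K-1)\,\dd x
 \geq\HH^n(\Gamma).
\end{equation}
If $\Omega$ is convex, then $\HH^n(K)\geq\HH^n(\Gamma)$ for every
$K\subset\R^{n+m}$ that spans $\gamma$.
\end{thm}

The mass of a chain modulo $p$ is at least the measure of the set on which its
multiplicity is nonzero. So $\Gamma$ is in particular mass-minimizing modulo every
$p$. For $m=1$ one always has $\CS<1$, and we recover the classical theorem. If
$\dd F$ has rank at most two, as it does for surfaces and in codimension two, then
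\eqref{eq:S} reads $\ld_1\ld_2\leq1$. In any rank,
$\CS\leq\sum_i\log(1+\ld_i^2)=2\log v$, so the theorem applies whenever
$v\leq\sqrt{\mathrm e}$.

The next two results describe the equality case and the role of the constant.

\begin{thm}\label{thm:unique}
Let $F$ be a solution that extends to a $C^1$ map on $\R^n$, and suppose that
$\CS<1$ on $\Ob$. Let $K$ span $\gamma$, and assume that $K\subset\Ob\times\R^m$ or
that $\Omega$ is convex. If $\HH^n(K)=\HH^n(\Gamma)$, then $K$ and $\Gamma$ differ by
an $\HH^n$-null set.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $n\geq2$ and $m\geq3$, and let $L_1\geq L_2>0$ satisfy $L_1L_2>1$. There are a
domain $\Omega$ and a smooth solution $F$ of rank two, with $\ld_1\leq L_1$ and
$\ld_2\leq L_2$ everywhere, such that some set $K\subset\Ob\times\R^m$ spans $\gamma$
and has $\HH^n(K)<\HH^n(\Gamma)$.
\end{thm}

Letting $L_1L_2$ decrease to $1$ shows that \eqref{eq:S} cannot be replaced by
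$\CS\leq1+\varepsilon$. We do not know whether \eqref{eq:S} is the best condition on
the singular values in rank three or more. The domains in Theorem~\ref{thm:sharp}
are not convex, and we make no claim of sharpness for convex ones.

The proof of Theorem~\ref{thm:main} rests on two facts. First, the form of Tsai and
Wang is a sum of $m+1$ closed simple forms, each pulled back from a copy of
$\R^{n+1}$. There the projection of a competitor has codimension one, so it
separates and can be oriented. Second, the orientations obtained from different
projections need not agree, but every pattern of signs is produced by a reflection
of $\R^m$, and reflections preserve area. The idea of adding the absolute values of
several projections comes from \cite{Morgan82}, and is related to the paired
calibrations of Lawlor and Morgan \cite{LM94}.

Section~\ref{sec:forms} introduces the simple forms, and Section~\ref{sec:algebra}
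bounds the sum of their absolute values. Section~\ref{sec:separation} shows that
spanning sets have separating projections. Theorems~\ref{thm:main} and
\ref{thm:unique} are proved in Section~\ref{sec:minimizing}, and
Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\begin{AIuse}
The arguments and the text of this article were produced by an AI system.
\end{AIuse}

\section{The Simple Forms Associated with a Map}\label{sec:forms}

Write $(x,y)$ for points of $\R^n\times\R^m$, and
$\dd x=\dd x_1\wedge\cdots\wedge\dd x_n$. Given $a\in\R$ and an $m\times n$ matrix $b$
with rows $b^1,\ldots,b^m$, define
\begin{equation}\label{eq:forms}
 \omega_0=a\,\dd x,\qquad
 \omega_\alpha=\dd y_\alpha\wedge\iota_{b^\alpha}\dd x,\quad\alpha=1,\ldots,m.
\end{equation}
For $\alpha\geq1$, the form $\omega_\alpha$ is a pullback under the projection
\[
 \pi_\alpha:\R^{n+m}\to\R^{n+1},\qquad\pi_\alpha(x,y)=(x,y_\alpha).
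\]
For an unoriented $n$-plane $P$, evaluate these forms on either of its unit
$n$-vectors, and set
\begin{equation}\label{eq:Lambda}
 \Lambda_{a,b}(P)=\sum_{\alpha=0}^m|\omega_\alpha(P)|.
\end{equation}
For fixed $P$, this is a convex function of $(a,b)$.

For an $m\times n$ matrix $C$, let $v(C)=\sqrt{\det(I+C^TC)}$. If $P$ is the graph
of $C$, and $C^\alpha$ are the rows of $C$, then
\begin{equation}\label{eq:graph}
 \Lambda_{a,b}(P)=\frac{|a|+\sum_\alpha|b^\alpha\cdot C^\alpha|}{v(C)}.
\end{equation}

To an $m\times n$ matrix $A$ we associate the coefficients
\begin{equation}\label{eq:ab}
 a(A)=v(A)\bigl(1-\CS(A)\bigr),\qquad b(A)=v(A)\,A\,(I+A^TA)^{-1}.
\end{equation}
The matrix $b(A)$ is the gradient of $v$ at $A$ for the inner product
$\langle b,C\rangle=\tr(b^TC)$. Since $\CS(A)=\tr\bigl(A(I+A^TA)^{-1}A^T\bigr)$,
\begin{equation}\label{eq:tangent}
 \langle b(A),A\rangle=v(A)\,\CS(A).
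\end{equation}
For $A=\dd F$, the sum $\omega_0+\cdots+\omega_m$ is the form of Tsai and Wang
\cite{TW}. Equation \eqref{eq:MSS} says that each row of $b(\dd F)$ is divergence
free. Hence each summand is closed by itself.

\section{Inequalities for Unoriented Planes}\label{sec:algebra}

\subsection{A Supporting Plane of the Area Integrand}

We use the following product inequality of Chen and Lien \cite[Lemma~3.1]{CL}, and
recall its short proof.

\begin{lem}\label{lem:product}
Let $u,w\in\R^{r+1}$, with coordinates indexed by $0,\ldots,r$, and let $|u|=1$. Then
\[
 (u\cdot w)^2\leq\prod_{i=0}^r(1-u_i^2+w_i^2).
\]
If equality holds and the right side is positive, then $w_iw_j=u_iu_j$ for all
$i\neq j$.
\end{lem}

\begin{proof}
The matrix $M=I+(w-u)u^T$ satisfies $\det M=u\cdot w$ and $MM^T=I-uu^T+ww^T$. By
Hadamard's inequality, $\det(MM^T)$ is at most the product of the diagonal entries
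of $MM^T$. A positive definite matrix attains this bound only if it is diagonal.
\end{proof}

Fix $A$ with $\CS(A)\leq1$, and write $a=a(A)$, $b=b(A)$. Let $r=\min(m,n)$, and let
$\ld_1,\ldots,\ld_r\geq0$ be the singular values of $A$. Put
\[
 s_i=\frac{\ld_i}{\sqrt{1+\ld_i^2}},\qquad
 c_i=\frac1{\sqrt{1+\ld_i^2}},\qquad
 s_0=\sqrt{1-\CS(A)}.
\]
Then $\sum_{i=0}^rs_i^2=1$ and $v(A)=(c_1\cdots c_r)^{-1}$. Moreover $a=v(A)s_0^2$,
and $b$ has singular values $v(A)s_ic_i$. The next lemma is the form of the comass
estimate of \cite{CL} that we need.

\begin{lem}\label{lem:support}
For every $m\times n$ matrix $C$,
\begin{equation}\label{eq:support}
 a+\langle b,C\rangle\leq v(C).
\end{equation}
If $\CS(A)<1$, equality holds only for $C=A$.
\end{lem}

\begin{proof}
Label the singular values $\mu_i$ of $C$ so that they are ordered in the same way as
the numbers $s_ic_i$. Take $u=(s_0,s_1,\ldots,s_r)$ and
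$w=(s_0,c_1\mu_1,\ldots,c_r\mu_r)$. Von Neumann's trace inequality and
Lemma~\ref{lem:product} give
\[
 a+\langle b,C\rangle\leq v(A)\,u\cdot w
 \leq v(A)\prod_{i=1}^rc_i\sqrt{1+\mu_i^2}=v(C).
\]

Suppose that $s_0>0$ and that equality holds. Then $w_0w_i=u_0u_i$, so
$\mu_i=\ld_i$ for all $i$, and $v(C)=v(A)$. Also $C$ minimizes
$v-\langle b,\cdot\rangle$, so $b(C)=b(A)$. Therefore
\[
 R:=A(I+A^TA)^{-1}=C(I+C^TC)^{-1}.
\]
For $i\neq j$ we have $s_i^2+s_j^2<1$, so $s_ic_i=s_jc_j$ forces $\ld_i=\ld_j$. Hence
there is a polynomial $h$ with $h(s_i^2c_i^2)=1+\ld_i^2$ for $i=1,\ldots,r$. Using the
singular value decompositions of $A$ and of $C$ in turn, we find
$A=R\,h(R^TR)=C$.
\end{proof}

\subsection{The Sum of the Absolute Values}

Call an $m\times m$ diagonal matrix with diagonal entries $\pm1$ a \emph{sign matrix}.

\begin{prop}\label{prop:abs}
If $\CS(A)\leq1$, then $\Lambda_{a,b}(P)\leq1$ for every $n$-plane $P$. If $\CS(A)<1$
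and $\Lambda_{a,b}(P)=1$, then $P$ is the graph of $DA$ for a sign matrix $D$.
\end{prop}

\begin{proof}
Suppose first that $P$ is the graph of $C$. Choose a sign matrix $D$ with
$\sum_\alpha|b^\alpha\cdot C^\alpha|=\langle b,DC\rangle$. Since $a\geq0$ and
$v(DC)=v(C)$, formula \eqref{eq:graph} becomes
\[
 \Lambda_{a,b}(P)=\frac{a+\langle b,DC\rangle}{v(DC)}.
\]
Both assertions now follow from Lemma~\ref{lem:support}.

Otherwise $P$ contains a unit vector $\eta\in\{0\}\times\R^m$, and $\omega_0(P)=0$.
Orient $P$, and choose a sign matrix $D$ so that $\Lambda_{a,b}(P)$ is the value on $P$
of $\sum_{\alpha\geq1}D_{\alpha\alpha}\omega_\alpha$. The contraction of this form with
$\eta$ is $\iota_z\dd x$, where $z=b^TD\eta$. Thus
\[
 \Lambda_{a,b}(P)\leq|z|\leq\max_{1\leq i\leq r}v(A)s_ic_i
 =\max_{1\leq i\leq r}\frac{s_i}{\prod_{j\neq i}c_j}.
\]
With $j$ running over $\{1,\ldots,r\}\setminus\{i\}$, we have
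$\prod_jc_j^2\geq1-\sum_js_j^2=s_i^2+s_0^2$. So the maximum is at most $1$, and is
less than $1$ when $s_0>0$.
\end{proof}

\section{Projections of Spanning Sets}\label{sec:separation}

Extend $F$ to a compactly supported Lipschitz map on $\R^n$, still denoted by $F$. In
the setting of Theorem~\ref{thm:unique}, take the extension to be $C^1$. Write
$(x,t)$ for points of $\R^{n+1}$, and let $W=\Ob\times\R$. For a fixed
$\alpha\in\{1,\ldots,m\}$, set
\[
 E_0=\{t<F^\alpha(x)\},\qquad
 O=\{(x,F^\alpha(x)):x\notin\Omega\}.
\]
Note that $\HH^n(O\cap W)=0$. For a set $E$ of locally finite perimeter, $\partial^*E$
is its reduced boundary and $\nu=(\nu_x,\nu_t)$ its outer unit normal; see
\cite{Maggi}.

\begin{lem}\label{lem:separation}
Let $K\subset\Ob\times\R^m$ span $\gamma$. There is a set $E\subset\R^{n+1}$ of locally
finite perimeter such that
\begin{itemize}
\item[(i)] $E$ agrees with $E_0$ almost everywhere outside a compact subset of $W$;
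\item[(ii)] $\HH^n$-almost every point of $\partial^*E\cap W$ lies in $\pi_\alpha(K)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that (a) holds. Orient $\R^{n+1}$ so that $\partial\cur{E_0}$ is the graph of
$F^\alpha$ with the orientation coming from $\R^n$. The current
$\pi_{\alpha\#}(T-k\cur{\Gamma})$ is an $n$-cycle modulo $p$ in $\R^{n+1}$, supported in
$\Ob\times[-L,L]$ for some $L$. By the cone construction, it is the boundary modulo
$p$ of a compactly supported integrable function $f:\R^{n+1}\to\Z$, regarded as an
$(n+1)$-current \cite[4.2.26]{Federer}. The complement of $\Ob\times[-L,L]$ is
connected, so $f\equiv0\pmod p$ there by the constancy theorem. The function
$\varphi=f+k\one_{E_0}$ satisfies
\[
 \partial\cur{\varphi}\equiv\pi_{\alpha\#}T+k\cur{O}\pmod p.
\]
Let $E=\{\varphi\equiv k\pmod p\}$. Since $k\not\equiv0$, property (i) holds.

We use the standard fact that the perimeter measure of a level set of $\varphi$
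modulo $p$ is dominated by the mass measure of $\partial\cur{\varphi}$ modulo $p$. This
is evident for polyhedral chains, and follows in general from polyhedral
approximation and the lower semicontinuity of perimeter. That mass measure is locally
finite and carried by $\pi_\alpha(K)\cup O$, which gives (ii).

If (b) holds, then so does (a), with $p=0$, $k=1$ and $T=\phi_\#\cur{\Gamma}$.

Suppose that (c) holds. The closed set $X=\pi_\alpha(K)\cup O$ lies in a slab
$\{|t|\leq L\}$. We claim that it separates $\{t<-L\}$ from $\{t>L\}$. If not, there is
a polygonal line $\ell$, disjoint from $X$, that begins and ends with vertical rays
and runs from $t=-\infty$ to $t=+\infty$. Its intersection number with the whole graph
of $F^\alpha$ is $\pm1$. As $\ell$ misses $O$, its intersection number with
$\pi_\alpha(\Gamma)$ is also $\pm1$. Choose an open neighborhood $V$ of $K$ with
$\pi_\alpha(V)\cap\ell=\emptyset$. By (c), the cycle $e\,\gamma$ bounds a singular chain
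$\sigma$ in $V$. Then $\pi_{\alpha\#}(e\,\Gamma-\sigma)$ is a compact cycle in $\R^{n+1}$
whose intersection number with $\ell$ is $\pm e\neq0$. This is impossible, and the
claim follows.

Let $E$ be the component of $\R^{n+1}\setminus X$ that contains $\{t<-L\}$. A point
outside $W\cup O$ is joined to one of the two half-spaces by a vertical segment
missing $X$, so (i) holds. Finally, $\partial E\subset X$, and $X$ has locally finite
$\HH^n$-measure. Hence $E$ has locally finite perimeter \cite[4.5.11]{Federer}, and
(ii) holds.
\end{proof}

Write $P_q$ for the approximate tangent plane of $K$ at $q=(x,y)$.

\begin{lem}\label{lem:flux}
Let $K$ and $E$ be as in Lemma~\ref{lem:separation}, and let $\beta$ be a smooth vector
field on $\R^n$. Then
\begin{align}
 \int_\Omega\beta\cdot\nabla F^\alpha\,\dd x
  -\int_{W}(\one_E-\one_{E_0})\dv\beta\,\dd x\,\dd t
 &=-\int_{\partial^*E\cap W}\beta\cdot\nu_x\,\dd\HH^n,\label{eq:flux}\\
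 \int_{\partial^*E\cap W}|\beta\cdot\nu_x|\,\dd\HH^n
 &\leq\int_K\bigl|(\dd y_\alpha\wedge\iota_\beta\dd x)(P_q)\bigr|\,\dd\HH^n.
 \label{eq:area}
\end{align}
For every smooth function $\tau\geq0$ on $\R^n$,
\begin{equation}\label{eq:base}
\begin{aligned}
 \int_\Omega\tau\,\dd x=\int_{\partial^*E\cap W}\tau\,\nu_t\,\dd\HH^n
 &\leq\int_{\partial^*E\cap W}\tau\,|\nu_t|\,\dd\HH^n\\
 &\leq\int_K\tau\,|\dd x(P_q)|\,\dd\HH^n=\int_\Omega\tau N_K\,\dd x.
\end{aligned}
\end{equation}
In particular, $N_K$ is integrable and $N_K\geq1$ almost everywhere in $\Omega$.
\end{lem}

\begin{proof}
The function $\one_E-\one_{E_0}$ has bounded variation and compact support in $W$. Apply
the Gauss--Green formula to it with the vector fields $(-\beta,0)$ and $(0,\tau)$. The
outer normal of $E_0$ is a positive multiple of $(-\nabla F^\alpha,1)$. This gives
\eqref{eq:flux} and the first equality in \eqref{eq:base}.

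On a hyperplane of $\R^{n+1}$ with unit normal $\nu$, the forms
$\dd t\wedge\iota_\beta\dd x$ and $\dd x$ have absolute values $|\beta\cdot\nu_x|$ and
$|\nu_t|$. By (ii), $\partial^*E\cap W$ is almost contained in the rectifiable set
$\pi_\alpha(K)$, and the two sets have the same tangent planes almost everywhere on
it. The area formula \cite[3.2.22]{Federer} for $\pi_\alpha|_K$ therefore gives
\eqref{eq:area} and the second inequality in \eqref{eq:base}. The last equality is the
area formula for the projection of $K$ to $\R^n$.
\end{proof}

\section{The Minimizing Property}\label{sec:minimizing}

In this section $F$ is a solution with $\CS\leq1$ almost everywhere, and
$a=a(\dd F)$, $b=b(\dd F)$ are bounded measurable functions on $\Omega$.

\subsection{Smooth Coefficients}

A competitor may have positive area over a null subset of $\Ob$, where $a$ and $b$ are
undefined. We therefore approximate them, using the convexity of \eqref{eq:Lambda}.

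\begin{lem}\label{lem:smooth}
There are smooth, uniformly bounded functions $a_j\geq0$ and $b_j$ on $\R^n$ such that
\begin{itemize}
\item[(i)] $\Lambda_{a_j(x),b_j(x)}(P)\leq1$ for every $x\in\Ob$ and every $n$-plane $P$;
\item[(ii)] $(a_j,b_j)\to(a,b)$ almost everywhere in $\Omega$, and uniformly on $\Ob$ if
$F$ is $C^1$ on $\Ob$;
\item[(iii)] the functions $\dv b_j^\alpha$ are uniformly bounded in $\Omega$ and tend
to $0$ almost everywhere there.
\end{itemize}
\end{lem}

\begin{proof}
Since $\Omega$ is Lipschitz, there are open sets $U_1,\ldots,U_l$ covering $\Ob$,
vectors $z_1,\ldots,z_l$ and $\delta>0$ with the following property. For small
$\varepsilon>0$ and $x\in U_i\cap\Ob$, the closed ball with center $x+\varepsilon z_i$
and radius $\delta\varepsilon$ lies in $\Omega$. Extend $(a,b)$ by zero, and let
$(a_{i,\varepsilon},b_{i,\varepsilon})(x)$ be its average against a standard mollifier
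supported in that ball. By \eqref{eq:MSS}, $\dv b^\alpha_{i,\varepsilon}=0$ on
$U_i\cap\Ob$.

Take smooth functions $\chi_i\geq0$ with compact support in $U_i$, with
$\sum_i\chi_i\leq1$ everywhere and $\sum_i\chi_i=1$ near $\Ob$. For a sequence
$\varepsilon_j\to0$, put
\[
 (a_j,b_j)=\sum_i\chi_i\,(a_{i,\varepsilon_j},b_{i,\varepsilon_j}).
\]
At a point of $\Ob$ this is an average of values of $(a,b)$ in $\Omega$. So (i) follows
from Proposition~\ref{prop:abs} and convexity. The convergence in (ii) holds at
Lebesgue points, and is uniform if $(a,b)$ is continuous on $\Ob$. Finally,
$\dv b_j^\alpha=\sum_i\nabla\chi_i\cdot b^\alpha_{i,\varepsilon_j}$ in $\Omega$. This is
bounded, and tends to $\sum_i\nabla\chi_i\cdot b^\alpha=0$ at Lebesgue points.
\end{proof}

\subsection{The Area Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\subset\Ob\times\R^m$ span $\gamma$. For each $\alpha$, let $E^\alpha$ be the set
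given by Lemma~\ref{lem:separation}. Let $\omega_{\alpha,j}$ be the forms \eqref{eq:forms}
with coefficients $(a_j,b_j)$. Apply \eqref{eq:flux} with $\beta=b_j^\alpha$. By
Lemma~\ref{lem:smooth}, dominated convergence and \eqref{eq:area},
\begin{equation}\label{eq:one-component}
\begin{aligned}
 \int_\Omega b^\alpha\cdot\nabla F^\alpha\,\dd x
 &=-\int_{\partial^*E^\alpha\cap W}b_j^\alpha\cdot\nu_x\,\dd\HH^n+o(1)\\
 &\leq\int_K|\omega_{\alpha,j}(P_q)|\,\dd\HH^n+o(1)
\end{aligned}
\end{equation}
as $j\to\infty$. By \eqref{eq:base} and the integrability of $N_K$,
\begin{equation}\label{eq:zero-component}
 \int_\Omega aN_K\,\dd x=\int_K|\omega_{0,j}(P_q)|\,\dd\HH^n+o(1).
\end{equation}
Add \eqref{eq:zero-component} to the sum of \eqref{eq:one-component} over $\alpha$. By
\eqref{eq:tangent} and Lemma~\ref{lem:smooth}(i),
\begin{equation}\label{eq:sum}
 \int_\Omega(aN_K+v\,\CS)\,\dd x
 \leq\int_K\Lambda_{a_j,b_j}(P_q)\,\dd\HH^n+o(1)\leq\HH^n(K)+o(1).
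\end{equation}
Since $a=v(1-\CS)$, the left side equals $\HH^n(\Gamma)+\int_\Omega a(N_K-1)\,\dd x$.
Together with $N_K\geq1$, this proves \eqref{eq:main}.

Now let $\Omega$ be convex and let $K\subset\R^{n+m}$ span $\gamma$. The nearest point
projection $\Pi$ onto $\Ob\times\R^m$ is $1$-Lipschitz and fixes $\Gamma$. Each of (a),
(b) and (c) passes from $K$ to $\Pi(K)$. Hence
$\HH^n(K)\geq\HH^n(\Pi(K))\geq\HH^n(\Gamma)$.
\end{proof}

\subsection{The Equality Case}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose first that $K\subset\Ob\times\R^m$. The coefficients converge uniformly on $\Ob$,
so \eqref{eq:one-component}--\eqref{eq:sum} hold with $(a,b)$ in place of $(a_j,b_j)$ and
without error terms. Since $\HH^n(K)=\HH^n(\Gamma)$, all the inequalities are
equalities. As $a>0$, we obtain the following, for every $\alpha$.
\begin{itemize}
\item[(1)] $N_K=1$ almost everywhere in $\Omega$.
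\item[(2)] $\Lambda_{a,b}(P_q)=1$ for almost every $q\in K$.
\item[(3)] $b^\alpha\cdot\nu_x\leq0$ almost everywhere on $\partial^*E^\alpha\cap W$.
\end{itemize}
By (1) and \eqref{eq:base} with $\tau=1$, we also have $\nu_t\geq0$ almost everywhere on
$\partial^*E^\alpha\cap W$.

By (2) and Proposition~\ref{prop:abs}, for almost every $q=(x,y)\in K$ the plane
$\pi_\alpha(P_q)$ is the graph of $\pm\dd F^\alpha(x)$. So almost everywhere on
$\partial^*E^\alpha\cap W$,
\[
 \nu=\frac{(-\sigma\nabla F^\alpha,1)}{\sqrt{1+|\nabla F^\alpha|^2}},\qquad\sigma=\pm1.
\]
The number $b^\alpha\cdot\nabla F^\alpha=v\,\langle g^{-1}\nabla F^\alpha,\nabla F^\alpha\rangle$
is positive wherever $\nabla F^\alpha\neq0$. By (3), we may therefore take $\sigma=1$.
The same formula for $\nu$ holds outside $W$, where $E^\alpha$ is the subgraph of
$F^\alpha$.

The $C^1$ diffeomorphism $(x,t)\mapsto(x,t-F^\alpha(x))$ thus carries $E^\alpha$ to a set
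whose outer normal is $(0,1)$ almost everywhere. The indicator function of this set
does not depend on $x$, and agrees with that of $\{t<0\}$ for large $|x|$. Hence
$E^\alpha$ is the subgraph of $F^\alpha$, up to a null set.

By Lemma~\ref{lem:separation}(ii), for almost every $x\in\Omega$ we have
$(x,F^\alpha(x))\in\pi_\alpha(K)$ for all $\alpha$. By (1), there is only one point of $K$
over almost every $x$, and it must then be $(x,F(x))$. So $\HH^n(\Gamma\setminus K)=0$.
The two sets have the same measure, and the conclusion follows.

If $\Omega$ is convex and $K$ is arbitrary, apply what we have proved to $\Pi(K)$, which
also has measure $\HH^n(\Gamma)$. A point of $\Omega\times\R^m$ is its own only preimage
under $\Pi$. So again $\HH^n(\Gamma\setminus K)=0$.
\end{proof}

\begin{ex}
Let $\Omega\subset\C^d$ be convex, and let $F:\Ob\to\C$ be Lipschitz and holomorphic in
$\Omega$, with $\sum_i|\partial F/\partial z_i|^2\leq1$. Then $\dd F$ has rank at most two
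and $\ld_1=\ld_2\leq1$. So no surface spanning the boundary of this complex
hypersurface, orientable or not, has smaller area.
\end{ex}

\section{Sharpness of the Criterion}\label{sec:sharp}

The example is a long minimal annulus of revolution. The flux of one component is
larger than the length of the inner boundary circle of the domain, so it saves area
to climb part of the height along a vertical cylinder.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first take $n=2$ and $m=3$, and identify $\R^2\times\R^3$ with $\C\times\C\times\R$. Set
\[
 \kappa=\sqrt{\frac{1+L_2^2}{1+L_1^2}},\qquad c=L_1\kappa.
\]
Then $c^2+\kappa^2=1+L_2^2$, and $L_1L_2>1$ is equivalent to $c>1$. For
$0\leq t\leq H$, define
\[
 \rho=\cosh t+\kappa\sinh t,\qquad h=L_2\cosh t,\qquad
 X(t,\theta)=(\rho e^{i\theta},he^{i\theta},ct).
\]
The map $X$ is harmonic. It is conformal, because
\[
 Q:=\rho^2+h^2=(\rho')^2+(h')^2+c^2.
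\]
Since $\rho'>0$, its image $\Gamma$ is the graph of a smooth solution $F$ over the annulus
$\Omega=\{1<|x|<\rho(H)\}$, and $\HH^2(\Gamma)=2\pi\int_0^HQ\,\dd t$. The singular values
of $\dd F$ are
\[
 \frac{\sqrt{(h')^2+c^2}}{\rho'}\leq\frac{L_2\sinh t+c}{\sinh t+\kappa}\leq L_1
 \qquad\text{and}\qquad\frac h\rho\leq L_2.
\]
Both are positive, the larger is at most $L_1$, and the smaller is at most $L_2$.

Let $H'=(c-1)H$, and let $K$ be the union of the four annuli
\begin{align*}
 K_1&=\{(e^{i\theta},se^{i\theta},0):0\leq s\leq L_2\},\\
 K_2&=\{(e^{i\theta},0,z):0\leq z\leq H'\},\\
 K_3&=\{(e^{i\theta},se^{i\theta},H'):0\leq s\leq L_2\},\\
 K_4&=\{(\rho e^{i\theta},he^{i\theta},H'+t):0\leq t\leq H\}.
\end{align*}
Traversed in this order, they join the inner curve of $\gamma$ to the outer one within
$\Ob\times\R^3$. Thus $K=\phi(\Gamma)$ for a Lipschitz map $\phi$ that fixes $\gamma$ and
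preserves $\theta$. The areas of $K_1$ and $K_3$ are equal and independent of $H$, and
$\HH^2(K_2)=2\pi(c-1)H$. By the inequality between the geometric and arithmetic means,
\[
 \HH^2(K_4)=2\pi\int_0^H\sqrt{Q\,(Q-c^2+1)}\,\dd t\leq\HH^2(\Gamma)-\pi(c^2-1)H.
\]
Consequently,
\[
 \HH^2(K)\leq\HH^2(\Gamma)-\pi(c-1)^2H+2\,\HH^2(K_1),
\]
which is less than $\HH^2(\Gamma)$ for large $H$.

For $m>3$, add zero components to $F$. For $n>2$, fix such an $H$ and extend $F$ trivially
to $\Omega\times(0,R)^{n-2}$. Deform each two-dimensional slice of the graph by $\phi$,
and interpolate linearly between $\phi$ and the identity within distance $1$ of the
boundary of the cube. The image stays over the closed domain, since $\phi$ preserves
$\theta$. The area saved is at least a fixed positive multiple of $(R-2)^{n-2}$, while the
interpolation costs $O(R^{n-3})$. Taking $R$ large completes the proof.
\end{proof}

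\begin{rmk}
The competitor above is a Lipschitz image of $\Gamma$, so it spans $\gamma$ in all three
senses, and is even oriented. Thus, among upper bounds on the singular values of maps of
rank two, the oriented and the unoriented Plateau problems have the same threshold,
$\ld_1\ld_2=1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Almgren}
F.~J. Almgren, Jr., \emph{Existence and regularity almost everywhere of solutions to
elliptic variational problems with constraints}, Mem. Amer. Math. Soc. \textbf{4} (1976),
no.~165.

\bibitem{CL}
W.-C. Chen and C.-K. Lien, \emph{The exact comass criterion for the Tsai--Wang form},
arXiv:2609.39159.

\bibitem{Federer}
H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GP}
M.~A.~M. Guaraco and D. Parise, \emph{White's cone over the M\"obius band is
area-minimising}, arXiv:2609.24909.

\bibitem{HL}
R. Harvey and H.~B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148}
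(1982), 47--157.

\bibitem{Lawlor91}
G. Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer.
Math. Soc. \textbf{91} (1991), no.~446.

\bibitem{Lawlor98}
G. Lawlor, \emph{Proving area minimization by directed slicing}, Indiana Univ. Math. J.
\textbf{47} (1998), 1547--1592.

\bibitem{LM94}
G. Lawlor and F. Morgan, \emph{Paired calibrations applied to soap films, immiscible
fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. \textbf{166}
(1994), 55--83.

\bibitem{LM96}
G. Lawlor and F. Morgan, \emph{Curvy slicing proves that triple junctions locally minimize
area}, J. Differential Geom. \textbf{44} (1996), 514--528.

\bibitem{LO}
H.~B. Lawson, Jr. and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of
solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem{Maggi}
F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge
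University Press, 2012.

\bibitem{Morgan82}
F. Morgan, \emph{On the singular structure of two-dimensional area minimizing surfaces in
$\R^n$}, Math. Ann. \textbf{261} (1982), 101--110.

\bibitem{Morgan89}
F. Morgan, \emph{Size-minimizing rectifiable currents}, Invent. Math. \textbf{96} (1989),
333--348.

\bibitem{Reifenberg}
E.~R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of
varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem{TW}
C.-J. Tsai and M.-T. Wang, \emph{Calibrating forms for minimal graphs in arbitrary
codimension}, arXiv:2604.04336.

\end{thebibliography}

\end{document}
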